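\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\G}{\widehat{G}}
\newcommand{\eins}{\mathbf{1}}

\begin{document}

\title{On refined Stark conjectures: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

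\begin{abstract} A block triangular determinant is used to give short proofs of the main results of Burns, Macias Castillo and Seo on Artin $\sL$-invariants and Fitting invariants of Selmer groups. For derivatives of positive order, the argument also shows that their explicit containment already follows from the Strong Stark Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} This note concerns integrality properties of the leading terms at zero of Artin $L$-series. Let $L/K$ be a finite Galois extension of global fields with group $G$. Let $S$ be a finite non-empty set of places of $K$ that includes the archimedean and the ramified places. Let $T$ be a finite set of places outside $S$ for which the group $U:=\co^\times_{L,S,T}$, of $S$-units of $L$ congruent to $1$ at every place above $T$, is torsion-free. For each place $v$ of $K$ choose a place $w_v$ of $L$ above it, with decomposition group $G_v$ and, if $v\notin S$, Frobenius element $\sigma_v$.

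Given a finite set $\Sigma$ of places of $K$, let $Y_\Sigma$ be the free abelian group on the places of $L$ above $\Sigma$, and $X_\Sigma$ the kernel of its augmentation. Put $X:=X_S$ and let $R_{L,S}:\RR U\to\RR X$ be Dirichlet's isomorphism $y\mapsto-\sum_w\log|y|_w\cdot w$.

For $\chi$ in the set $\G$ of irreducible complex characters of $G$, let $e_\chi$ be the associated central idempotent and $\check\chi$ the contragredient. Let $r(\chi)$ and $L_S^*(\check\chi,0)$ be the order of vanishing and the leading coefficient at $s=0$ of the $S$-truncated series $L_S(\check\chi,s)$. With $\Nrd$ denoting the reduced norm, we attach to a map of $G$-modules $\psi:U\to\RR X$ and an integer $a\ge0$ the regulator and the `Artin $\sL$-invariant'
\[ R(\psi):=\Nrd(\psi\circ R_{L,S}^{-1}),\qquad \sL^a(\psi):=R(\psi)\sum_{r(\chi)=a\chi(1)}L_S^*(\check\chi,0)e_\chi .\]
We also put
\[ \gamma_T:={\prod}_{v\in T}\Nrd(1-\sigma_v^{-1}{\rm N}v),\qquad \theta^*:=\gamma_T{\sum}_{\chi\in\G}L_S^*(\check\chi,0)e_\chi.\]

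\subsection{} Burns, Macias Castillo and Seo \cite{bms} relate $\sL^a(\psi)$ to the non-commutative Fitting invariants of the integral dual Selmer group $\cS_S^T(L)$ of $\mathbb{G}_m$ (see \S\ref{fit section} and \S\ref{selmer section} for the definitions). Their general result \cite[Th. 6.1]{bms} assumes a leading term conjecture, and its unconditional consequence is \cite[Th. 1.1]{bms}. We give a direct proof of both.

For the rest of the note we fix a place $v\in S$ and an integer $a$ with $0\le a<|S|$. We set $S_\chi:=\{v'\in S:G_{v'}\subseteq\ker(\chi)\}$ and define central idempotents of $\QQ[G]$ by
\[ e_{(a)}:=\sum_{|S_\chi|\ge a}e_\chi,\qquad e_a:=\sum_{|S_\chi|\ge a,\ v\notin S_\chi}e_\chi .\]
The linear anti-involution of $\CC[G]$ induced by $g\mapsto g^{-1}$ is written $\iota_\#$.

\begin{theorem}\label{intro thm} Let $p$ be a prime, suppose $a<|S|-1$, and assume one of the following.
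\begin{itemize}
\item[(i)] $K$ is a function field.
\item[(ii)] $K$ is totally real, $L$ is CM, $v$ is archimedean, $p$ is odd and $G$ has abelian Sylow $p$-subgroups.
\item[(iii)] $a>0$ and the $p$-part of the Strong Stark Conjecture holds for all $\chi$ with $e_\chi e_a\ne0$.
\end{itemize}
Let $t\ge0$ be the least integer with $p^te_a\in\ZZ_{(p)}[G]$. Then every $\varphi\in\Hom_G(U,X)$, and so every $\varphi\in\Hom_G(\co_{L,S}^\times,X)$, satisfies
\[ p^te_a\cdot\sL^a(|G|\varphi)\in\gamma_T^{-1}\cdot\iota_\#\bigl(\ZZ_{(p)}\otimes_\ZZ\Fit^{{\rm tr},a}_{\ZZ[G]}(\cS_S^T(L))\bigr).\]
\end{theorem}

Cases (i) and (ii) are \cite[Th. 1.1]{bms}, with the idempotents specified in \cite[\S7.2.3 and \S7.3]{bms}. Case (iii) appears to be new. Together with a theorem of Nickel \cite{NickelSS}, it shows that the condition on Sylow subgroups in (ii) is unnecessary when $a>0$. All four claims of \cite[Th. 6.1]{bms} are proved in Theorem \ref{main thm}. The separate result \cite[Th. 1.2]{bms} on Chinburg-Stark elements is not considered here.

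\subsection{} The proof in \cite{bms} passes through generalised Stark elements and the Weil-Stark elements of \cite{bms1}, and hence through the reduced exterior powers, Rubin lattices and determinant functors of Burns and Sano \cite{bses}. It also needs a decomposition theorem, proved by a case analysis, and a descent to subfields of $L$. We use none of these. A Fitting invariant is generated by the reduced norms of matrices obtained by changing columns of a presentation matrix. At each relevant character such a matrix is either singular or block triangular, and in the latter case its determinant is a fixed multiple of a regulator (Proposition \ref{key}). The decomposition and the link to $\sL$-invariants can both be read off from this formula.

Several ingredients are due to others. The presentation is that of Burns, Kurihara and Sano \cite[\S5.4]{bks}, which builds on work of Burns \cite{cong} and is also used in \cite{bms}. Leading terms are expressed as reduced norms of such matrices by Burns \cite{dals} and by Macias Castillo and Tsoi \cite{mct}. The two vanishing criteria in Proposition \ref{key}(i) correspond to \cite[Lem. 3.4 and 3.8]{bms}, and for abelian $G$ the decomposition is due to Burns and Livingstone Boomla \cite{dbalb}. Our treatment of class groups uses the dual Selmer group as in \cite{bks}, and generalised adjoints as in Johnston and Nickel \cite{JN}. The idea of combining the Strong Stark Conjecture with the conductor of a maximal order is familiar from Burns and Johnston \cite{bj} and Nickel \cite{nickel-aif}.

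Like \cite{bms}, we quote the known cases of the leading term conjecture (Proposition \ref{known}). They are used only for cases (i) and (ii) of Theorem \ref{intro thm}. Some input of this depth is unavoidable, because for $a=0$ and abelian $G$ those cases contain the $p$-part of the Brumer-Stark Conjecture.

\subsection{} Definitions are collected in \S\ref{alg section} and the determinant formula is proved in \S\ref{pres section}. After recalling the leading term conjecture in \S\ref{ltc section}, we prove the general result in \S\ref{main section}. Theorem \ref{intro thm} is proved in \S\ref{last section}, which does not depend on \S\ref{main section}.

\section{Algebraic preliminaries}\label{alg section}

Let $p$ be a prime and put $A:=\ZZ_{(p)}[G]$. We write $\zeta(-)$ for the centre of a ring and $[d]$ for $\{1,\dots,d\}$. For a subgroup $H$ of $G$ we set $T_H:=\sum_{h\in H}h$ and $e_H:=|H|^{-1}T_H$.

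\subsection{Reduced norms}\label{nrd section} For $\chi\in\G$ fix a matrix representation $\rho_\chi$ with character $\chi$. Let $W_\chi$ be the corresponding right $\CC[G]$-module of row vectors, and put $Z_\chi:=W_\chi\otimes_{\ZZ[G]}Z$ for a $G$-module $Z$. Then $\dim Z_\chi$ is the multiplicity of $\chi$ in $\CC Z$. The $\chi$-component of the reduced norm of an endomorphism $\beta$ is $\det(\beta_\chi)$, and that of a matrix $B$ is $\Nrd(B)_\chi=\det\rho_\chi(B)$.

The Whitehead order $\xi(A)$ is the $\ZZ_{(p)}$-span of the reduced norms of all square matrices over $A$. It is an order in $\zeta(\QQ[G])$ and is the localisation at $p$ of $\xi(\ZZ[G]):=\bigcap_\ell\xi(\ZZ_{(\ell)}[G])$ \cite[Lem. 3.2]{bses}. We shall use that $\Nrd$ is $p$-adically continuous and that finitely generated $\ZZ_{(p)}$-submodules of $\QQ[G]$ are $p$-adically closed in $\QQ[G]$.

For $B\in{\rm M}_d(\QQ[G])$, the generalised adjoint $B^*\in{\rm M}_d(\QQ[G])$ is characterised by the condition that each $\rho_\chi(B^*)$ is the adjugate of $\rho_\chi(B)$ (see \cite{JN}). Let $\delta(A)$ be the set of $x\in\zeta(\QQ[G])$ such that $xB^*$ has entries in $A$ whenever $B$ does, and put $\delta(\ZZ[G]):=\bigcap_\ell\delta(\ZZ_{(\ell)}[G])$. Block diagonal matrices show that $\delta(A)$ is a $\xi(A)$-module. (A different convention for singular $B$ is adopted in \cite{bses}. Since non-singular matrices are dense, the ideal defined there is contained in ours.)

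\subsection{Fitting invariants}\label{fit section} For $M\in{\rm M}_d(A)$ with $d\ge a$, let $\Fit_A^a(M)$ be the ideal of $\xi(A)$ generated by the reduced norms of all matrices obtained from $M$ by replacing $a$ columns by arbitrary columns over $A$.

Let $h$ be a presentation $P^0\xrightarrow{\phi}P\to Z\to0$ of a $G$-module, where $P$ is free with a given basis $(b_j)_{j\in[d]}$ and $P^0$ is locally-free of rank $d$. Such a presentation is `locally-quadratic'. Write $\phi(y)=\sum_j\phi_j(y)b_j$, choose $y_1,\dots,y_d\in P^0$ that form an $A$-basis of $P^0_{(p)}$, and put $M=M_p:=(\phi_j(y_k))_{k,j}$. Evaluation at the $y_k$ identifies $\Hom_G(P^0,A)$ with the space of columns $A^d$, so that $\phi_j$ is the $j$-th column of $M$.

By definition $\Fit^a_{\ZZ[G]}(h)=\bigcap_\ell\Fit^a_{\ZZ_{(\ell)}[G]}(M_\ell)$, and one has
\begin{equation}\label{localise} \Fit^a_{\ZZ[G]}(h)_{(p)}=\Fit_A^a(M).\end{equation}
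Indeed, multiplying a column by an integer prime to $p$ changes a reduced norm by a unit of $\xi(A)$. So $\Fit_A^a(M)$ is generated by elements $\Nrd(B)$ for which the new columns of $B$ lie in $\Hom_G(P^0,\ZZ[G])$. Expressing the $y_k$ in the basis chosen at another prime $\ell$ shows that these elements also lie in $\Fit^a_{\ZZ_{(\ell)}[G]}(M_\ell)$.

The invariants $\Fit^{{\rm tr},a}$ are defined by replacing rows instead of columns. The invariant of a module is the sum of the invariants of all locally-free presentations of modules that surject onto it \cite[\S2.2]{bms}. The $\ZZ$-linear dual $\phi^*$ of $\phi$ has matrix $\iota_\#(M)^{\rm tr}$, and $\Nrd(\iota_\#(B)^{\rm tr})=\iota_\#(\Nrd(B))$ for all $B$. Hence
\begin{equation}\label{transpose} \iota_\#\bigl(\Fit^a_{\ZZ[G]}(h)\bigr)\subseteq\Fit^{{\rm tr},a}_{\ZZ[G]}({\rm cok}(\phi^*)).\end{equation}

\section{Presentations of Selmer groups}\label{pres section}

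No conjecture is assumed in this section.

\subsection{Selmer groups}\label{selmer section} We use two facts from \cite[\S2]{bks}.

First, let $\Sigma$ be a non-empty subset of $S$ that contains the set $S_K^\infty$ of archimedean places. Let $L_T^\times$ be the group of elements of $L^\times$ congruent to $1$ at all places above $T$. Then $\cS_\Sigma^T(L)$ is the quotient of $\Hom_\ZZ(L_T^\times,\ZZ)$ by the group of (possibly infinite) sums $\sum_w n_w\ord_w$, with $n_w\in\ZZ$ and $w$ not above $\Sigma\cup T$. In particular, $\cS_S^T(L)$ surjects onto $\cS_\Sigma^T(L)$. There is an exact sequence
\begin{equation}\label{selmer seq} 0\to\Cl_\Sigma^T(L)^\vee\to\cS_\Sigma^T(L)\to\Hom_\ZZ(\co^\times_{L,\Sigma,T},\ZZ)\to0,\end{equation}
whose first term is the Pontryagin dual of the ray class group of $\co_{L,\Sigma}$ modulo the places above $T$.

Second, there is a canonical perfect complex $C=C_{L,S,T}$ of $G$-modules that is acyclic outside degrees $0$ and $1$. It has $H^0(C)=U$, the module $\cS_S^T(L)^{\rm tr}:=H^1(C)$ is an extension of $X$ by $\Cl_S^T(L)$, and $H^0(R\Hom_\ZZ(C,\ZZ))=\cS_S^T(L)$.

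Put $n:=|S|-1$ and identify $S\setminus\{v\}$ with $[n]$. The composite $H^1(C)\to X\to Y_{[n]}$ is surjective. We can therefore choose a free module $P$ with basis $(b_j)_{j\in[d]}$, where $d>n$, and a surjection $P\to H^1(C)$ such that the image of $b_j$ in $Y_{[n]}$ is $w_j$ for $j\le n$ and is $0$ for $j>n$. The cone of the resulting morphism $P[-1]\to C$ is perfect, and its only cohomology is a torsion-free module $P^0$ in degree $0$. So $P^0$ is projective, and $C$ is represented by the map $\phi$ in an exact sequence
\[ 0\to U\to P^0\xrightarrow{\phi}P\to\cS_S^T(L)^{\rm tr}\to0 .\]
By Swan's theorem \cite[Th. (32.11)]{curtisr} $P^0$ is locally-free, and its rank is $d$ because $\RR U\cong\RR X$.

We call this presentation $h_v$, and use for it the notation $\phi_j$ and $M$ of \S\ref{fit section}. It does not depend on $a$ or $p$, and ${\rm cok}(\phi^*)=\cS_S^T(L)$. The choice of basis gives $\phi_i(y)w_i=0$ for all $y\in P^0$ and $i\in[n]$, whence
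\begin{equation}\label{zero column} e_\chi\phi_i=0\quad\text{for all }\chi\in\G\text{ and }i\in S_\chi\setminus\{v\}.\end{equation}
Since $P^0/U$ is torsion-free and $\Hom_G(-,\ZZ[G])\cong\Hom_\ZZ(-,\ZZ)$, every map of $G$-modules from $U$ to $\ZZ[G]$, or to $A$, extends to $P^0$.

\subsection{Idempotents and coordinates}\label{idem section} Let $\wp$ be the set of subsets of $S\setminus\{v\}=[n]$ of cardinality $a$. For $I\in\wp$ put
\[ \G_I:=\{\chi\in\G:I\subseteq S_\chi,\ r(\chi)=a\chi(1)\},\qquad e_I:={\sum}_{\chi\in\G_I}e_\chi .\]
Put also $\varepsilon:=e_a+e_\eins$, where $\eins$ is the trivial character. All of these idempotents lie in $\QQ[G]$ and are fixed by $\iota_\#$. We say that $\chi$ occurs in an idempotent $e$ if $e_\chi e\neq0$.

By \cite[Chap. I, Prop. 3.4]{tate} one has $r(\chi)=\dim X_\chi=\dim U_\chi$. Thus $r(\eins)=n$, and $r(\chi)\ge|S_\chi|\chi(1)$ if $\chi\ne\eins$. It follows that every $\chi\in\G_I$ occurs in $\varepsilon$ and has $S_\chi\setminus\{v\}=I$. It also follows that the sets $\G_I$ partition the set of $\chi$ that occur in $\varepsilon$ and have $r(\chi)=a\chi(1)$. If $a<n$, then $\eins$ is not such a character, and so
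\begin{equation}\label{L decomp} e_a\gamma_T\sL^a(\psi)={\sum}_{I\in\wp}e_I\theta^*R(\psi)\qquad(a<|S|-1).\end{equation}

We say that maps of $G$-modules $\alpha_i:U\to\QQ[G]$, for $i\in I$, are `$I$-coordinates' of $\psi:U\to\QQ X$ if the projection of $\psi(y)$ to $\QQ Y_I$ is $\sum_{i\in I}\alpha_i(y)w_i$ for every $y\in U$. Any family $(\alpha_i)_{i\in I}$ arises in this way, for instance from the map
\[ \psi_\alpha(y):={\sum}_{i\in I}\alpha_i(y)(w_i-w_v).\]
Let $\Hom^I_G(U,X)$ be the group of maps in $\Hom_G(U,X)$ that admit $\ZZ[G]$-valued $I$-coordinates. As $\ZZ[G]w_i\cong\ZZ[G]e_{G_i}$, each $\varphi\in\Hom_G(U,X)$ has $I$-coordinates $\varphi_i:U\to\ZZ[G]e_{G_i}$. In particular $|G|\varphi\in\Hom_G^I(U,X)$.

\subsection{The determinant formula} Choose a $\CC[G]$-linear retraction $q:\CC P^0\to\CC U$ and a $\CC[G]$-linear section $s:\CC X\to\CC P$. For a $\CC[G]$-linear map $\psi:\CC U\to\CC X$ put
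\[ \langle\psi\rangle:=\phi+s\circ\psi\circ q:\CC P^0\to\CC P,\qquad\text{and set}\qquad\Delta:=\Nrd\langle R_{L,S}\rangle.\]
Here reduced norms are computed in the bases $(y_k)$ and $(b_j)$. The map $\langle\psi\rangle$ restricts to the isomorphism $\phi:\ker(q)\to\CC\im(\phi)$ and induces $\psi$ on the quotients. Its reduced norm is therefore independent of $s$, and
\begin{equation}\label{Delta} \Nrd\langle\psi\rangle=\Delta\cdot R(\psi).\end{equation}

\begin{proposition}\label{key} Let $J$ be a subset of $[d]$ of cardinality $a$. Let $B$ be obtained from $M$ by replacing, for each $j\in J$, the $j$-th column by some $\alpha_j\in\Hom_G(P^0,A)$.
\begin{itemize}
\item[(i)] If $r(\chi)>a\chi(1)$, or if $S_\chi\setminus\{v\}\not\subseteq J$, then $\Nrd(B)_\chi=0$.
\item[(ii)] If $J\notin\wp$, then $\varepsilon\Nrd(B)=0$.
\item[(iii)] If $J=I\in\wp$ and the restrictions of the $\alpha_i$ to $U$ are $I$-coordinates of $\psi$, then
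\[ \varepsilon\Nrd(B)=e_I\Delta R(\psi).\]
\end{itemize}
\end{proposition}

\begin{proof} The matrix $\rho_\chi(M)$ has corank $r(\chi)$ and differs from $\rho_\chi(B)$ in at most $a\chi(1)$ columns. This gives the first case of (i). In the second case $\rho_\chi(B)$ has a zero column, by (\ref{zero column}).

If $\chi$ occurs in $\varepsilon$, then $|S_\chi\setminus\{v\}|\ge a$. If also $\Nrd(B)_\chi\ne0$, then (i) forces $J=S_\chi\setminus\{v\}\in\wp$ and $\chi\in\G_J$. This proves (ii), and reduces (iii) to the components at $\chi\in\G_I$.

Fix such a $\chi$, and write $P=P_I\oplus P'$ according to whether or not the index of $b_j$ lies in $I$. By (\ref{zero column}) the image of $\phi_\chi$ lies in $P'_\chi$. Both spaces have dimension $(d-a)\chi(1)$, so they are equal. Hence $P_{I,\chi}\to X_\chi$ is bijective, and we may take $s_\chi$ to be its inverse. The composite $P_{I,\chi}\to X_\chi\to Y_{I,\chi}$ is the isomorphism induced by $b_i\mapsto w_i$. So $s_\chi\circ\psi_\chi$ is induced by $y\mapsto\sum_{i\in I}\alpha_i(y)b_i$.

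Now $B$ is the matrix of
\[ \beta(y):={\sum}_{i\in I}\alpha_i(y)b_i+{\sum}_{j\notin I}\phi_j(y)b_j .\]
Thus $\beta_\chi$ and $\langle\psi\rangle_\chi$ restrict to the same map $U_\chi\to P_{I,\chi}$ between spaces of dimension $a\chi(1)$, and both are congruent to $\phi_\chi$ modulo $P_{I,\chi}$. They are block triangular with the same diagonal blocks, and so have the same determinant. Claim (iii) follows from (\ref{Delta}).
\end{proof}

\begin{corollary}\label{decomp} For $I\in\wp$ put $\cF_I:=\xi(A)\cdot\{e_I\Delta R(\psi):\psi\in\Hom_G^I(U,X)\}$. Then
\[ \varepsilon\cdot\Fit_A^a(M)={\bigoplus}_{I\in\wp}\cF_I .\]
\end{corollary}

\begin{proof} The ideal $\Fit_A^a(M)$ is generated by the elements $\Nrd(B)$ for which all $\alpha_j$ are $\ZZ[G]$-valued, and every element of $\Hom_G(U,\ZZ[G])$ is the restriction of such a map. Now apply Proposition \ref{key}(ii) and (iii). The sum is direct because the $e_I$ are orthogonal.
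\end{proof}

\section{The leading term conjecture}\label{ltc section}

\subsection{An explicit form} The leading term conjecture of \cite{dals} equates two elements of $K_0(\ZZ[G],\RR[G])$. One is the image of $\theta^*$ under the extended boundary homomorphism. The other is the refined Euler characteristic of $(C,R_{L,S})$, which is the class of the triple $(P^0,\langle R_{L,S}\rangle,P)$ formed with real $q$ and $s$. Since $P^0_{(p)}$ and $P_{(p)}$ are free, their difference is measured at $p$ by
\[ u:=\theta^*\cdot\Delta^{-1}.\]
For a central idempotent $e$ of $\QQ[G]$ we consider the statements
\begin{align*}
{\rm LTC}_p(e)&:\quad eu\in\zeta(\QQ[G]e)\cap\Nrd(K_1(\ZZ_p[G]e)),\\
{\rm SS}_p(e)&:\quad eu\in(e\mathfrak{M})^\times,
\end{align*}
where $\mathfrak{M}$ is the integral closure of $\ZZ_{(p)}$ in $\zeta(\QQ[G])$.

The first is the $p$-part of the conjecture for the order $\ZZ[G]e$. For $\Lambda=\ZZ$ or $\ZZ_{(p)}$ it follows from the hypothesis ${\rm LTC}(L/K;\Lambda[G]e)$ of \cite{bms}, which is the corresponding equality in $K_0(\Lambda[G]e,\CC[G]e)$. The second is the $p$-part of the conjecture for a maximal order, that is, of the Strong Stark Conjecture for the characters that occur in $e$ (see \cite[\S2.2]{burns01} and \cite[\S1.4]{NickelSS}).

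Under ${\rm LTC}_p(e)$, both $eu$ and its inverse are rational and are $p$-adic limits of elements of $e\xi(A)$. Hence
\begin{equation}\label{unit} {\rm LTC}_p(e)\ \Longrightarrow\ eu\in(e\xi(A))^\times\ \Longrightarrow\ {\rm SS}_p(e).\end{equation}

\subsection{Known cases} If $K$ is totally real and $L$ is CM, with complex conjugation $\tau\in G$, we put $e_-:=(1-\tau)/2$.

\begin{proposition}\label{known}\
\begin{itemize}
\item[(i)] If $K$ is a function field, then ${\rm LTC}_p(1)$ holds.
\item[(ii)] If $K$ is totally real, $L$ is CM and $p$ is odd, then ${\rm SS}_p(e_-)$ holds.
\item[(iii)] If, in (ii), $G$ has abelian Sylow $p$-subgroups, then ${\rm LTC}_p(e_-)$ holds.
\end{itemize}
\end{proposition}

\begin{proof} The results quoted below are often stated with $T$ empty and $\Cl_S(L)=0$. This makes no difference, by the following standard use of the exact triangles in \cite[Prop. 2.4]{bks}. A place $v'\in T$ changes the complex by the finite module $\ZZ[G]/\ZZ[G](1-\sigma_{v'}^{-1}{\rm N}v')$, and so contributes the class of $\Nrd(1-\sigma_{v'}^{-1}{\rm N}v')$ to the Euler characteristic. Adding a completely split place $v'$ to $S$ changes the complex by $\ZZ[G]\xrightarrow{0}\ZZ[G]$, with regulator $\log{\rm N}v'$, and so contributes the class of $\Nrd(\log{\rm N}v')$. In each case $\theta^*$ acquires the same factor. Finally, places above completely split places generate $\Cl_S(L)$.

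Claim (i) is now the theorem of Burns and Kakde \cite{bk}, and (ii) is \cite[Th. 1]{NickelSS}. For abelian $G$, claim (iii) is proved in \cite[Th. B(a)]{bbds} and \cite[Th. 1]{dks}, in both cases starting from the work of Dasgupta and Kakde \cite{dk}. In general we argue as in \cite[\S3]{NickelSS} and \cite[\S7.2.2]{bms}. Given (ii), Nickel's reduction \cite[Prop. 6.2]{NickelInt} says that it suffices to treat the intermediate Galois CM extensions whose group is $p$-elementary, or the product of a $p$-elementary group and a group of order $2$. Under the hypothesis of (iii) these groups are abelian.
\end{proof}

\section{Artin $\sL$-invariants and Selmer groups}\label{main section}

\subsection{Statement of the general result} Let $\Lambda$ be $\ZZ$ or its localisation at a prime. Put $\cF:=\Lambda\cdot\Fit^{{\rm tr},a}_{\ZZ[G]}(\cS_S^T(L))$ and $\mathfrak{m}:=\{x\in\xi(\Lambda[G]):x\varepsilon\cF\subseteq\cF\}$. For $I\in\wp$ let $N_I$ be the normal subgroup of $G$ generated by the groups $G_i$ with $i\in I$, and put
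\[ \Theta^I:=\xi(\Lambda[G])\cdot\{e_I\theta^*R(\psi):\psi\in\Hom_G^I(U,X)\}.\]
We recall that $v\in S$ and $0\le a<|S|$ are arbitrary.

\begin{theorem}\label{main thm} Assume ${\rm LTC}_p(e_{(a)})$ for every prime $p$ that is not invertible in $\Lambda$.
\begin{itemize}
\item[(i)] The presentation $h_v$ of $\cS_S^T(L)^{\rm tr}$ satisfies
$\varepsilon\cdot\Lambda\cdot\Fit^a_{\ZZ[G]}(h_v)=\bigoplus_{I\in\wp}\Theta^I$.
\item[(ii)] One has $\mathfrak{m}\cdot\iota_\#\bigl(\sum_{I\in\wp}\Theta^I\bigr)\subseteq\cF$.
\item[(iii)] Suppose $a<|S|-1$. Let $\varphi$ belong to $\Hom_G^I(U,X)$ for all $I\in\wp$ with $e_I\neq0$, as is the case for every $\varphi\in|G|\cdot\Hom_G(U,X)$. Then
\[ e_a\cdot\mathfrak{m}\cdot\iota_\#(\sL^a(\varphi))\subseteq\iota_\#(\gamma_T^{-1})\cdot\cF.\]
\item[(iv)] For $I\in\wp$ and $S':=S_K^\infty\cup I\cup\{v\}$ one has
\[ |N_I|\cdot\delta(\Lambda[G])\cdot\Theta^I\subseteq\Lambda\cdot{\rm Ann}_{\ZZ[G]}(\Cl_{S'}^T(L)).\]
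\end{itemize}
\end{theorem}

\begin{remark} We check that this contains \cite[Th. 6.1]{bms}. In the notation used there, our $e_a$ and $\varepsilon$ are $(1-e_v)e_{(a),S}$ and $(1-e_v+e_\eins)e_{(a),S}$. The idempotent $e_I$ of \cite{bms} always includes $e_\eins$. For $a<|S|-1$, however, that component is multiplied by a vanishing $a$-th derivative, so the modules $\Theta^I$ are the same.

The sums in \cite{bms} run only over those $I\in\wp$ that lie in a set $S_{\rm min}$. This is the union of the sets $S_\chi$ with $\chi\ne\eins$, $|S_\chi|=a$ and $r(\chi)=a\chi(1)$, except that it is a fixed set of $a$ places if $G$ is trivial and $a=|S|-1$. Claim (i) then carries an extra summand $c\,\Theta_K^a$, where
\[ c=|\{v\}\setminus S_{\rm min}|-\min\{|S_{\rm min}|,|S\setminus S_{\rm min}|\}-\delta_{a0}.\]
If $a<|S|-1$, then $\Theta_K^a=0$ and $e_I=0$ for each omitted $I$, so nothing changes.

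If $a=|S|-1$, then $\wp$ has the single element $I=S\setminus\{v\}$, and $\Theta_K^a=\Lambda e_\eins\theta^*R_K^{-1}$, with $R_K$ the regulator of $U^G=\co_{K,S,T}^\times$. As $|S_{\rm min}|\in\{0,a,a+1\}$, one has $c=0$ if $I\subseteq S_{\rm min}$. Otherwise $c=\pm1$, $a>0$ and $e_I=e_\eins$, and we must see that $\Theta^I=\Theta_K^a$. For $y\in U^G$ one has
\[ R_{L,S}(y)=-{\sum}_{i\in I}\log|y|_i\cdot T_G(w_i-w_v),\qquad\psi_\alpha(y)={\sum}_{i\in I}f_i(y)\cdot T_G(w_i-w_v),\]
where $\alpha_i(y)=f_i(y)T_G$. Since $U/U^G$ is torsion-free, $f_i$ runs over $\Hom_\ZZ(U^G,\ZZ)$ as $\alpha_i$ runs over $\Hom_G(U,\ZZ[G])$. So $R(\psi_\alpha)_\eins$ runs over $\ZZ\cdot R_K^{-1}$, as required.
\end{remark}

\subsection{The proof of Theorem \ref{main thm}}

\subsubsection{} Let $p$ be a prime that is not invertible in $\Lambda$. By (\ref{unit}), $e_Iu$ is a unit of $e_I\xi(A)$, and so $\Theta^I_{(p)}=\cF_I$. Corollary \ref{decomp} and (\ref{localise}) thus give (i) after localisation at each such $p$, which proves (i).

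By (i) and (\ref{transpose}) one has $\iota_\#(\sum_I\Theta^I)\subseteq\varepsilon\cF$, and this implies (ii). Claim (iii) follows from (ii) and (\ref{L decomp}).

\subsubsection{} Claim (iv) can also be checked at each $p$. Put $N:=N_I$. Given $\psi\in\Hom_G^I(U,X)$, extend $\ZZ[G]$-valued $I$-coordinates of $\psi$ to $P^0$ and form the matrix $B$ of Proposition \ref{key}. A character $\chi$ that is trivial on $N$ either lies in $\G_I$ or has $r(\chi)>a\chi(1)$, and so $e_I\Delta R(\psi)=e_N\Nrd(B)$. Since $\Theta^I_{(p)}=\cF_I$ and $\delta(A)$ is a $\xi(A)$-module, it suffices to show that, for $x\in\delta(A)$, the element
\[ z:=xT_N\Nrd(B)\]
lies in $A$ and annihilates $\Cl_{S'}^T(L)_{(p)}$. It lies in $A$ because $B\cdot xT_NB^*$ is the scalar matrix $z$.

The isomorphism $\Hom_\ZZ(-,\ZZ)\cong\Hom_G(-,\ZZ[G])$ identifies $\cS_S^T(L)_{(p)}$ with $A^d/MA^d$, and turns the action of $\iota_\#(z)$ into multiplication by $z$. Let $f\in A^d$ be a column whose image in $\cS_{S'}^T(L)_{(p)}$ is torsion. By (\ref{selmer seq}) and Pontryagin duality, it is enough to prove that $fz\in MA^d$. Put $f':=xT_NB^*f\in A^d$, so that $Bf'=fz$. We claim that $f'_i=0$ for all $i\in I$. This gives $fz=Bf'=Mf'$ and so completes the proof.

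It suffices to show that $\rho_\chi((B^*f)_i)=0$ for each $\chi$ that is trivial on $N$. By Cramer's rule, each entry of this matrix is a determinant whose columns include a column of $\rho_\chi(f)$ and the $(d-a)\chi(1)$ columns of $\rho_\chi(M)$ that come from indices outside $I$.

If $r(\chi)>a\chi(1)$, then the latter columns are already dependent. Suppose that $r(\chi)=a\chi(1)$. As $X_{S'}$ embeds in $X$ and surjects onto $Y_I$, the characters $\chi$ and $\check\chi$ then have multiplicity $a\chi(1)$ in both $\CC X$ and $\CC X_{S'}$. By (\ref{selmer seq}) and Dirichlet's theorem, the surjection $\CC\cS_S^T(L)\to\CC\cS_{S'}^T(L)$ is therefore bijective on these isotypic components. So the columns of $\rho_\chi(f)$ lie in the column space of $\rho_\chi(M)$, which has dimension $(d-a)\chi(1)$, and again the determinant vanishes.\qed

\section{The proof of Theorem \ref{intro thm}}\label{last section}

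By (\ref{localise}), (\ref{transpose}) and (\ref{L decomp}), it is enough to show for each $I\in\wp$ that
\begin{equation}\label{goal} p^t\cdot e_Iu\cdot\Delta R(|G|\varphi)\in\Fit_A^a(M).\end{equation}
In case (ii) one has $G_v=\{1,\tau\}$, so $e_ae_-=e_a$. Proposition \ref{known} and (\ref{unit}) therefore show that $e_Iu\in e_I\xi(A)$ in cases (i) and (ii). In all three cases $e_Iu\in\mathfrak{M}$.

\subsection{Order zero} Suppose that $a=0$, so that $I=\emptyset$ and we are in case (i) or (ii). Proposition \ref{key}(i) and (iii) give $\Nrd(M)=e_I\Delta R(|G|\varphi)$. Since $e_Iu\in e_I\xi(A)$, this implies (\ref{goal}).

\subsection{Positive order} Suppose that $a>0$. We use only that $e_Iu\in\mathfrak{M}$. The first step uses the factor $|G|$ to absorb elements of $\mathfrak{M}$, and the second uses the factor $p^t$ to remove $\varepsilon$.

\subsubsection{} Let $\cM$ be a maximal $\ZZ_{(p)}$-order in $\QQ[G]$ that contains $A$; its centre is $\mathfrak{M}$. The reduced norm maps a maximal order in a $p$-adic semisimple algebra onto its centre \cite[\S14, \S17]{reiner}, so $\Nrd(\cM)$ is dense in $\mathfrak{M}$. Put $D:=\sum_\chi\chi(1)e_\chi\in\mathfrak{M}$. For $m\in\cM$, the coefficient of $g$ in $|G|D^{-1}m$ is $\sum_\chi\chi(mg^{-1})$, which is rational and integral over $\ZZ_{(p)}$. Hence
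\[ |G|\cM\subseteq|G|D^{-1}\cM\subseteq A.\]

Let $\varphi_i:U\to\ZZ[G]e_{G_i}$ be $I$-coordinates of $\varphi$. As $e_{G_i}e_I=e_I$, the maps $e_I\varphi_i$ take values in $\cM$. Given $m\in\cM$, put $c_i:=D^{-1}m$ for one $i\in I$ and $c_i:=1$ for the others. Then the maps $\alpha_i(y):=|G|e_I\varphi_i(y)c_i$ take values in $A$, and so extend to elements of $\Hom_G(P^0,A)$.

The module $e_I\QQ X\cong e_I\QQ Y_I$ is free over $e_I\QQ[G]$ on the elements $e_Iw_i$. On this component $\psi_\alpha$ is $|G|\varphi$ followed by the map $w_i\mapsto c_iw_i$. Proposition \ref{key}(iii) therefore gives
\[ \Nrd(D^{-1}m)\cdot e_I\Delta R(|G|\varphi)=e_I\Delta R(\psi_\alpha)\in\varepsilon\cdot\Fit_A^a(M).\]
Taking $m=1$ shows that $e_I\Delta R(|G|\varphi)$ is rational. Since $\varepsilon\cdot\Fit_A^a(M)$ is closed, it follows that
\begin{equation}\label{absorb} \mathfrak{M}\cdot\Nrd(D)^{-1}e_I\Delta R(|G|\varphi)\subseteq\varepsilon\cdot\Fit_A^a(M).\end{equation}

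\subsubsection{} Put $\eta:=\Nrd(1+p^te_a)-1$ if $t>0$, and $\eta:=\Nrd(e_a)=e_a$ if $t=0$. Then $\eta\in\xi(A)$ and $\eta\varepsilon=\eta$, so multiplication by $\eta$ carries $\varepsilon\cdot\Fit_A^a(M)$ into $\Fit_A^a(M)$. In view of (\ref{absorb}) and the fact that $e_Iu\in\mathfrak{M}$, the containment (\ref{goal}) follows once we know that
\[ p^t\Nrd(D)e_a\in\eta\,\mathfrak{M}.\]
This is clear if $t=0$. If $t>0$, then at a character of degree $k$ that occurs in $e_a$ it is the inequality
\[ \ord_p\bigl((1+p^t)^k-1\bigr)\le t+k\ord_p(k).\]
The left hand side equals $t+\ord_p(k)$, unless $p^t=2$ and $k$ is even, when it equals $t+\ord_p(k)+1$. The inequality holds in both cases, and Theorem \ref{intro thm} is proved.\qed

\begin{remark} The deduction in \cite[\S7.2.3]{bms} treats multiplication by $p^te_a\in\zeta(A)$ as preserving the Fitting invariant. By construction that invariant is a module over $\xi(A)$, and $\xi(A)$ need not contain $\zeta(A)$ (cf. \cite[\S2.1.2]{bms}). The elements $\eta$ and $D$ are introduced only to deal with this point. For abelian $G$ they are $p^te_a$ and $1$.
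\end{remark}

\end{document}
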